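# ORACLE INEQUALITIES FOR MARGINAL LIKELIHOOD SMOOTHING WITH SEVERAL KERNELS VIA RANDOM ROUNDING

Claude

*Autonomous unpublished manuscript*

We study regression estimates whose $k$ smoothing parameters are chosen by maximizing a Gaussian marginal likelihood. The working covariance is a nonnegative combination of $k$ kernel matrices, and the true mean is an arbitrary fixed vector. We show that the global maximizer satisfies a finite sample oracle inequality in Kullback–Leibler loss, with leading constant one. The remainder depends only on $k$ and on the oracle loss. The kernels need not commute, and nothing is assumed about their eigenvalues, the design or the sample size. No selection rule can improve the worst case order of the remainder by more than the square root of a logarithm. Bounds for the squared error and for the case of an estimated error variance are also obtained. As an application, additive smoothing splines tuned by restricted maximum likelihood attain the usual optimal rate for every design and any number of covariates. The proofs use a random rounding of precision matrices whose effect on the likelihood is controlled for all data vectors at once.

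**1. Introduction.** Many smoothing problems take the form

$$
Y=f+\sigma\varepsilon,\qquad \varepsilon\sim N(0,I_n), \tag{1}
$$

where $f\in\mathbb R^n$ holds the values of an unknown function at the design points. A common approach treats $f$ as if it were a sum of $k$ independent centered Gaussian effects with covariances $\sigma^2\theta_jK_j$, for given positive semidefinite matrices $K_j$. The working covariance of $Y$ is then $\sigma^2\Sigma_\theta$, and the posterior mean of $f$ is $\hat f_\theta$, where

$$
\Sigma_\theta=I+\sum_{j=1}^k\theta_jK_j,\qquad \hat f_\theta=(I-\Sigma_\theta^{-1})Y,\qquad \theta\in[0,\infty)^k. \tag{2}
$$

The marginal likelihood estimate $\hat\theta$ minimizes $\sigma^{-2}Y^T\Sigma_\theta^{-1}Y+\log\det\Sigma_\theta$. The method is also known as empirical Bayes or generalized maximum likelihood and, after fixed effects have been removed, as REML [11].

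Additive models are a typical case. Each covariate contributes one spline kernel, and all smoothing parameters are estimated jointly [18]. Since $f$ is a fixed function, the working model is misspecified. The matrices $K_j$ do not commute, and with dependent covariates their leading eigenspaces may almost coincide. The likelihood may then have several local maxima, and the Fisher information may be nearly singular. The question is whether $\hat\theta$ nevertheless does about as well as the best $\theta$.

Most of the available theory concerns $k=1$. Wahba [17] analyzed the minimizer of the expected criterion for smoothing splines; see also [7, 14]. Szabó, van der Vaart and van Zanten [16] studied the estimated scale in the white noise model. Closest to our work is that of Sniekers and van der Vaart [13], who proved an asymptotic oracle inequality for one kernel with polynomially decaying eigenvalues. Rousseau and Szabó [12] allow vector hyperparameters and obtain rates under testing and entropy conditions that must be checked for each family of priors. For Mallows' criterion, asymptotic optimality goes back to Li [9], and Kneip [6] obtained bounds that hold for every design; see also [4]. Those bounds rely on the smoothers commuting and being totally ordered, which fails in (2) when $k\ge2$. To our knowledge, an oracle inequality for $\hat\theta$ that covers arbitrary kernels has not been available.

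We prove such an inequality. If $R^*$ is twice the smallest Kullback–Leibler divergence from (1) to the working model, the expected excess loss of $\hat\theta$ is at most a universal constant times

$$
k+\{kR^*\log(e+R^*/k)\}^{1/2}.
$$

Hence marginal likelihood is asymptotically optimal in this loss whenever $k/R^*\to0$, without any further condition. We also prove a lower bound of order $(kR^*)^{1/2}$ for all selection rules. Whether the logarithm is needed in the excess loss is left open.

Section 2 introduces the loss and the idea of the proof. The oracle inequalities are stated in Section 3 and extended to unknown $\sigma$ in Section 4. Section 5 treats additive models and lower bounds. The main proofs are in Section 6, and the lemmas on which they rest are in the Appendix.

**2. Marginal likelihood and Kullback–Leibler loss.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $A\preceq B$ if $B-A$ is positive semidefinite. For a positive definite matrix $S$, define

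$$
\begin{aligned}
D(S)&=\log\det S+\operatorname{tr}S^{-1}-n,\\
R(S)&=\sigma^{-2}f^TS^{-1}f+D(S),\\
L(S)&=\sigma^{-2}Y^TS^{-1}Y+\log\det S.
\end{aligned}
$$

Then $R(S)$ is twice the Kullback–Leibler divergence of $N(f,\sigma^2I)$ from $N(0,\sigma^2S)$. With $W=I-S^{-1}$, expansion of the quadratic form gives

$$
L(S)-|\varepsilon|^2=R(S)+\xi(S),\qquad 
\xi(S)=2\sigma^{-1}\varepsilon^TS^{-1}f-(\varepsilon^TW\varepsilon-\operatorname{tr}W), \tag{3}
$$

where $E\xi(S)=0$. Thus $R$ is the loss that the marginal likelihood estimates. We abbreviate $R(\Sigma_\theta)$ to $R(\theta)$, do the same for $L$ and $\xi$, and put $R^*=\min_\theta R(\theta)$.

Since $-\log(1-w)-w\ge w^2/2$ for $0\le w<1$,

$$
\operatorname{tr}W^2\le 2D(S),\qquad |S^{-1}f|^2\le f^TS^{-1}f\qquad\text{for } S\succeq I. \tag{4}
$$

In particular, $E|\hat f_\theta-f|^2\le2\sigma^2R(\theta)$ for fixed $\theta$. We will show that this bound essentially survives the substitution of $\hat\theta$. One cannot expect a comparison with the smallest squared error risk itself, because marginal likelihood undersmooths very smooth functions [17].

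The task is to bound $-\xi(\theta)$ uniformly over an unbounded parameter set. A fine grid would introduce logarithms of $n$ and of the range of $\theta$. We instead replace $\Sigma_\theta$ by a random member of a countable family, one kernel at a time. The bins for $\theta_j$ depend on the roundings already made. The rounded matrices lie on tangents to the curve of precision matrices, generally outside the model, and this makes the quadratic part of $L$ decrease on average for every $Y$. Weighted countable covers are due to Barron and Cover [2], and random rounding to such covers was used for penalized likelihood in [3]. Our construction adds the concavity of the parallel sum of matrices [1], which carries the one-kernel bounds over to noncommuting kernels.

Fixed effects cause no difficulty. Let the columns of $Q$ be an orthonormal basis of the orthogonal complement of a $p$-dimensional fixed effects space. REML applies (2) to the data $Q^TY$ and the kernels $Q^TK_jQ$, of which any that vanish are dropped. If $\hat g$ is the resulting fit, the final estimate is $\hat f=(I-QQ^T)Y+Q\hat g$, and

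$$
E|\hat f-f|^2=p\sigma^2+E|\hat g-Q^Tf|^2. \tag{5}
$$

**3. Estimation and oracle inequalities.** In this section $\sigma$ is known. The criterion $L(\theta)$ is continuous and tends to infinity with $|\theta|$, so it has a global minimizer. We let $\hat\theta$ be any measurable choice. The basic result concerns

$$
\Delta_\eta=\sup_{\theta\in[0,\infty)^k}\{-\xi(\theta)-\eta R(\theta)\}.
$$

THEOREM 1. *Assume conditions* (C1) *and* (C2) *of Section* 6. *For* $0<\eta\le1/2$,

$$
E\exp(\eta\Delta_\eta/5)\le(7/\eta)^{4k}.
$$

By Jensen's inequality, $E\Delta_\eta\le B_\eta$, where $B_\eta=20k\eta^{-1}\log(7/\eta)$. Here and below, $C$ and $c$ denote positive universal constants.

THEOREM 2. *Assume* (C1) *and* (C2). *For* $0<\eta\le1/2$,

$$
ER(\hat\theta)\le\frac{R^*+B_\eta}{1-\eta},\qquad\quad 
E|\hat f_{\hat\theta}-f|^2\le\frac{2\sigma^2(R^*+2B_\eta)}{1-\eta}. \tag{6}
$$

*Moreover,*

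$$
ER(\hat\theta)\le R^*+C\{kR^*\log(e+R^*/k)\}^{1/2}+Ck. \tag{7}
$$

REMARK. It matters that the covariances in (2) are added. Suppose instead that two prior precisions are added, so that $\Sigma=I+(\lambda_1P_1+\lambda_2P_2)^{-1}$, with $P_1=\operatorname{diag}(M^{-i})$ and $P_2=\operatorname{diag}(M^i)$. For $\lambda=(M^l/2,M^{-l}/2)$ and $M\to\infty$, this matrix tends to $I+e_le_l^T$, where $e_l$ is the $l$th unit vector. For $f=0$, the analogue of $\Delta_\eta$ is in the limit at least $\max_l\varepsilon_l^2/2-\log2$. Its mean therefore grows at least like $\log n$.

**4. Estimating the error variance.** When $\sigma$ is unknown, the likelihood is maximized over the error variance as well. Write the working error variance as $s\sigma^2$. The joint estimate $(\hat s\sigma^2,\hat\theta)$ minimizes $L(s\Sigma_\theta)$ and is computed without knowledge of $\sigma$. Put

$$
R^\circ=\min_{s>0,\ \theta}R(s\Sigma_\theta)\le R^*.
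$$

Some condition must now separate noise from signal, as the case $K_1=I$ shows. We require in (C3) that the kernels together have rank at most $n/2$, as is usual for penalized regression splines.

THEOREM 3. *Assume* (C1)–(C3), *and let* $0<\eta\le1/2$ *and* $1\le t\le n/32$. *With probability at least* $1-6e^{-t}$,

$$
R(\hat s\Sigma_{\hat\theta})\le(1+\eta)R^\circ+C\eta^{-1}\{k\log(1/\eta)+t\}. \tag{8}
$$

*If also* $R^\circ+k\le n$, *then with probability at least* $1-6e^{-t}$,

$$
|\hat f_{\hat\theta}-f|^2\le C\sigma^2(R^\circ+k+t). \tag{9}
$$

**5. Applications and lower bounds.**

5.1. *Application to additive smoothing splines.* Let $f_i=\sum_{j=1}^kg_j(x_{ij})$, where the $x_{ij}\in[0,1]$ are arbitrary. Suppose that each $g_j$ lies in the Sobolev space of order $m\ge1$, and put $J_j=\int_0^1\{g_j^{(m)}\}^2$. Define $H_j:L^2[0,1]\to\mathbb R^n$ by

$$
(H_j\varphi)_i=\int_0^{x_{ij}}\frac{(x_{ij}-u)^{m-1}}{(m-1)!}\,\varphi(u)\,du.
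$$

The additive smoothing spline has kernels $K_j=H_jH_j^*$, and its fixed effects are the additive polynomials of degree less than $m$. Let $\hat f$ be this estimate, with $\sigma$ known and all $k$ smoothing parameters chosen by REML.

COROLLARY 1. *There is a constant* $C_m$, *depending only on* $m$, *such that*

$$
\frac1nE|\hat f-f|^2\le C_m\left\{\sum_{j=1}^kJ_j^{1/(2m+1)}\Big(\frac{\sigma^2}{n}\Big)^{2m/(2m+1)}+\frac{k\sigma^2}{n}\right\}.
$$

This is the optimal rate for additive regression [15]. It is obtained here without knowledge of the $J_j$ and without a restriction on the dependence among the covariates. Ties are allowed, and $k$ may grow with $n$. A covariate with no effect adds only a multiple of $\sigma^2/n$ to the bound.

5.2. *Lower bounds.* The term of order $k$ in Theorem 2 cannot be dropped. If $f=0$, $\sigma=1$ and $K_j=e_je_j^T$, then $R^*=0$ and $\hat\theta_j=(Y_j^2-1)_+$, so both expectations in (6) are positive multiples of $k$. The next result addresses the middle term of (7) and the dependence on $\eta$ in Theorem 1.

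THEOREM 4. (a) *Let* $k\ge1$ *and* $r\ge441k$. *There are kernels* $K_1,\dots,K_k$ *such that every selection rule* $\tilde\theta(Y)$ *satisfies*

$$
\sup_{f:\,R^*\le r}\{ER(\tilde\theta)-R^*\}\ge(kr)^{1/2}/7.
$$

(b) *Let* $k\ge2$ *and* $0<\eta\le c$. *There are kernels and a mean vector for which* $E\Delta_\eta\ge ck\eta^{-1}\log(1/\eta)$.

Thus $B_\eta$ has the best possible order. Removing the logarithm from (7), if this is possible, would require more than a uniform bound on $-\xi$.

**6. Proofs of the main results.** The proofs use Lemmas A.1–A.6 of the Appendix. The conditions are the following.

(C1) Model (1) holds for some $f\in\mathbb R^n$ and $\sigma>0$.

(C2) The matrices $K_1,\dots,K_k$ are nonrandom, nonzero, symmetric and positive semidefinite.

(C3) The rank of $K_1+\dots+K_k$ is at most $n/2$.

Only Theorem 3 uses (C3). Dividing $Y$ by $\sigma$, we take $\sigma=1$ from now on.

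PROOF OF THEOREM 1. Put $h=\eta/4$, $\lambda=\eta/5$ and $\gamma=\eta^2/20$. Let $\mathcal G$ be the countable family of Lemma A.4. Given $\theta$, let $T$ be the random member of $\mathcal G$ supplied by that lemma, and write $E'$ for expectation over $T$ with the data held fixed. Since $1-\eta\le(1-3\eta/4)(1-h)$, (3) and Lemma A.4 give

$$
\begin{aligned}
-\xi(\theta)-\eta R(\theta)&=(1-\eta)R(\theta)-L(\theta)+|\varepsilon|^2\\
&\le E'\{(1-3\eta/4)R(T)-L(T)+|\varepsilon|^2\}+2kh^2\\
&\le\sup_{S\in\mathcal G}\{-\xi(S)-(3\eta/4)R(S)\}+2kh^2.
\end{aligned}
$$

The last line does not involve $\theta$, so it bounds $\Delta_\eta$. Because $2\lambda/(1-2\lambda)\le\eta/2$, Lemma A.1 shows that for every $S\in\mathcal G$,

$$
E\exp[\lambda\{-\xi(S)-(3\eta/4)R(S)\}]\le e^{-\gamma R(S)}\le e^{-\gamma D(S)}.
$$

Summing over $\mathcal G$ with Lemma A.4, we obtain

$$
Ee^{\lambda\Delta_\eta}\le\{e^{2\lambda h^2}(1+1920\eta^{-4})\}^k\le(7/\eta)^{4k},
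$$

since $2\lambda h^2\le1/320$ and $7^4=2401$. $\square$

PROOF OF THEOREM 2. Let $\theta^*$ minimize $R$. By (3) and the definition of $\hat\theta$,

$$
(1-\eta)R(\hat\theta)\le L(\hat\theta)-|\varepsilon|^2+\Delta_\eta\le R^*+\xi(\theta^*)+\Delta_\eta.
$$

Taking expectations proves the first part of (6). It follows that $ER(\hat\theta)-R^*\le2\eta R^*+2B_\eta$. Put $\rho=R^*/k$, and let $\eta$ be the smaller of $1/2$ and $\{\log(e+\rho)/\rho\}^{1/2}$. If $\eta=1/2$, then $\rho\le C$. Otherwise $\log(7/\eta)\le C\log(e+\rho)$. In both cases (7) follows.

For the squared error, fix $\theta$ and put

$$
\kappa=\frac1{2-\eta},\qquad A=\Sigma_\theta-I,\qquad y=\Sigma_\theta^{-1}Y,\qquad d=f-\hat f_\theta=f-Ay.
$$

Then $Y^T\Sigma_\theta^{-1}Y=|\varepsilon+d|^2+y^TAy$. Consider the auxiliary data $Y'=\kappa f+\varepsilon$. Formula (14) of the Appendix, applied to $I+\kappa A=\Sigma_{\kappa\theta}$ with $z=y$, gives

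$$
Y'^T\Sigma_{\kappa\theta}^{-1}Y'\le|\varepsilon+\kappa d|^2+\kappa y^TAy.
$$

Combining the two relations,

$$
\kappa(1-\kappa)|d|^2\le\kappa(Y^T\Sigma_\theta^{-1}Y-|\varepsilon|^2)-(Y'^T\Sigma_{\kappa\theta}^{-1}Y'-|\varepsilon|^2). \tag{10}
$$

Let $\Delta'_\eta$ be the supremum of Theorem 1 for the mean $\kappa f$. By (3) and $R\ge D$,

$$
Y'^T\Sigma_{\kappa\theta}^{-1}Y'-|\varepsilon|^2\ge(1-\eta)D(\Sigma_{\kappa\theta})-\log\det\Sigma_{\kappa\theta}-\Delta'_\eta.
$$

Hence the right side of (10) is at most $\kappa\{L(\theta)-|\varepsilon|^2\}+\Delta'_\eta+\sum_i\phi(x_i)$, where the $x_i\ge0$ are the eigenvalues of $A$ and

$$
\phi(x)=\eta\log(1+\kappa x)+(1-\eta)\frac{\kappa x}{1+\kappa x}-\kappa\log(1+x).
$$

Now $\phi(0)=0$ and

$$
\phi'(x)=\kappa\left\{\frac{1+\eta\kappa x}{(1+\kappa x)^2}-\frac1{1+x}\right\}\le0,
$$

because $1+\eta\kappa=2\kappa$ and $\eta\le\kappa$. Therefore, simultaneously for all $\theta$,

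$$
(1-\kappa)|\hat f_\theta-f|^2\le L(\theta)-|\varepsilon|^2+\Delta'_\eta/\kappa. \tag{11}
$$

Insert $\hat\theta$, use $L(\hat\theta)\le L(\theta^*)$ and take expectations. Since $1/\kappa\le2$ and $1/(1-\kappa)\le2/(1-\eta)$, the second part of (6) follows. $\square$

PROOF OF THEOREM 3. Write $R(s,\theta)=R(s\Sigma_\theta)$, define $L(s,\theta)$ likewise, and put $Z=(|\varepsilon|^2-n)/\sqrt n$. From (3),

$$
L(s,\theta)-|\varepsilon|^2=R(s,\theta)+\xi(\theta)/s+(s^{-1}-1)\sqrt n\,Z. \tag{12}
$$

Let $P$ be the orthogonal projection on the common null space of the kernels, which has dimension at least $n/2$. For fixed $\theta$, the values of $s$ that minimize $L$ and $R$ are, respectively,

$$
n^{-1}Y^T\Sigma_\theta^{-1}Y\ge n^{-1}|PY|^2
\quad\text{and}\quad
n^{-1}(f^T\Sigma_\theta^{-1}f+\operatorname{tr}\Sigma_\theta^{-1})\ge1/2.
$$

Both profiled criteria therefore tend to infinity with $|\theta|$, almost surely in the case of $L$. So minimizers $(\hat s,\hat\theta)$ and $(s^\circ,\theta^\circ)$ exist, and $s^\circ\ge1/2$.

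Put $\zeta=\eta/27$ and $\delta=5\zeta^{-1}\{4k\log(7/\zeta)+t\}$. Consider the event on which

$$
\hat s\ge1/4,\qquad |Z|\le4\sqrt t,\qquad \Delta_\zeta\le\delta,\qquad \xi(\theta^\circ)\le\zeta R(1,\theta^\circ)+2t/\zeta.
$$

By [8, Lemma 1], each of the events $\chi^2_\nu\le\nu-2\sqrt{\nu x}$ and $\chi^2_\nu\ge\nu+2\sqrt{\nu x}+2x$ has probability at most $e^{-x}$. The variable $|PY|^2$ is stochastically at least as large as a central $\chi^2_\nu$ variable with $\nu\ge n/2$. Hence the first requirement fails with probability at most $e^{-n/32}\le e^{-t}$, and the second with probability at most $2e^{-t}$. The last two each fail with probability at most $e^{-t}$, by Theorem 1 and by Lemma A.1 with $\lambda=\zeta/2$.

On this event, Lemma A.5 gives, for $s\ge1/4$,

$$
R(1,\theta)/s\le8R(s,\theta),\qquad 
|(s^{-1}-1)\sqrt n\,Z|\le16\{tR(s,\theta)\}^{1/2}\le\zeta R(s,\theta)+64t/\zeta.
$$

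Applying (12) at both minimizers and using $L(\hat s,\hat\theta)\le L(s^\circ,\theta^\circ)$, we find

$$
(1-9\zeta)R(\hat s,\hat\theta)-4\delta-\frac{64t}{\zeta}\le L(\hat s,\hat\theta)-|\varepsilon|^2\le(1+9\zeta)R^\circ+\frac{72t}{\zeta}. \tag{13}
$$

As $(1+9\zeta)/(1-9\zeta)\le1+\eta$, this proves (8).

For (9), take $\eta=1/2$, so that $R(\hat s,\hat\theta)\le C(R^\circ+k+t)\le Cn$. With $\psi$ as in Lemma A.5, we have $n\psi(\log\hat s)\le2R(\hat s,\hat\theta)$. Thus $1/4\le\hat s\le C$. On this range $\psi(-\log s)\le C\psi(\log s)$. Since $n\hat s=Y^T\Sigma_{\hat\theta}^{-1}Y$,

$$
L(1,\hat\theta)-L(\hat s,\hat\theta)=n\psi(-\log\hat s)\le CR(\hat s,\hat\theta).
$$

Together with (13), this gives $L(1,\hat\theta)-|\varepsilon|^2\le C(R^\circ+k+t)$. By Theorem 1, $\Delta'_{1/2}\le C(k+t)$ outside a further event of probability at most $e^{-t}$. Now (11) yields (9). $\square$

PROOF OF COROLLARY 1. By Taylor's formula, $Q^Tf=\sum_jQ^TH_jg_j^{(m)}$. Let $\Sigma_\theta$ be formed from the kernels $Q^TK_jQ$. For every vector $z$,

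$$
2z^TQ^Tf-z^T\Sigma_\theta z\le\sum_j\{2\langle H_j^*Qz,g_j^{(m)}\rangle-\theta_j\|H_j^*Qz\|^2\}\le\sum_jJ_j/\theta_j,
$$

with the convention $0/0=0$. The supremum of the left side is the quadratic part of $R(\theta)$.

Next, $D(\Sigma_\theta)\le\log\det\Sigma_\theta$. The function $A\mapsto\log\det(I+A)$ is subadditive on positive semidefinite matrices, and does not increase when $A$ is replaced by $Q^TAQ$. Lemma A.6 therefore gives

$$
R(\theta)\le\sum_j\{J_j/\theta_j+C_m(n\theta_j)^{1/(2m)}\}.
$$

The choice $n\theta_j=(nJ_j)^{2m/(2m+1)}$ yields $R^*\le C_m\sum_j(nJ_j)^{1/(2m+1)}$. Apply (5) with $p\le km$ and (6) with $\eta=1/2$. $\square$

PROOF OF THEOREM 4. In both parts we use direct sums of blocks, over which $R$ and $\xi$ are additive.

(a) Put $F=(r/k)^{1/2}-1\ge20$. Take $k$ blocks of size two. Each has its own kernel $\operatorname{diag}(e^{F^2},1)$ and mean $(0,g)$, where $g=F-1$ or $g=F+1$. The loss in one block is

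$$
R_g(\theta)=\frac{g^2}{1+\theta}+\psi\{\log(1+e^{F^2}\theta)\}+\psi\{\log(1+\theta)\},
$$

where $\psi(x)=x-1+e^{-x}$ lies between $x-1$ and $x$ for $x\ge0$. Since $R_g(0)=g^2$, we have $R^*\le r$.

If $\theta\le F^{-2}$, then

$$
R_{F+1}(\theta)-R_{F+1}(F^2)\ge\{(F+1)^2-2\}-\{2+F^2+2\log(1+F^2)\}\ge F.
$$

If $\theta>F^{-2}$, then

$$
R_{F-1}(\theta)-R_{F-1}(0)\ge F^2-2\log F-1-(F-1)^2\ge F.
$$

Draw the values of $g$ independently and uniformly in the $k$ blocks. The event $\tilde\theta_j>F^{-2}$ is a test between $N(F-1,1)$ and $N(F+1,1)$, so its average error probability is at least $\Phi(-1)$, where $\Phi$ is the standard normal distribution function. The average excess loss is therefore at least

$$
\Phi(-1)kF\ge\tfrac{20}{21}\Phi(-1)(kr)^{1/2}\ge(kr)^{1/2}/7.
$$

(b) It suffices to treat $k=2$ and take $\lfloor k/2\rfloor$ blocks, repeating one kernel if $k$ is odd. Let

$$
n=\lceil\eta^{-1/2}\rceil,\qquad \mu=E\max_{i\le n}(-\varepsilon_i),\qquad F=\frac{\mu}{2\eta},\qquad M=(nF^2)^2.
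$$

Then $\mu^2$ is of order $\log(1/\eta)$, and $F\ge1$ for small $\eta$. Take $f=(F,\dots,F)^T$, $K_1=\operatorname{diag}(M^{-i})$ and $K_2=\operatorname{diag}(M^i)$.

Let $l$ be the index of the smallest $\varepsilon_i$, and put $\theta=(M^{l-1/2},M^{-l-1/2})$. The $l$th diagonal entry of $\Sigma_\theta^{-1}$ is the constant $(1+2M^{-1/2})^{-1}\ge1/2$, and all other diagonal entries are at most $(nF^2)^{-1}$. Consequently,

$$
E\{-\xi(\theta)\}\ge F\mu-2-n,\qquad R(\theta)\le F^2+1+n\log(1+2M^n).
$$

It follows that $E\Delta_\eta\ge\mu^2/(4\eta)-C\eta^{-1/2}$, which proves the claim. $\square$

## APPENDIX: AUXILIARY RESULTS AND PROOFS

**A.1. An exponential bound for a fixed covariance.**

LEMMA A.1. *If* $S\succeq I$ *and* $0<\lambda<1/2$, *then*

$$
Ee^{-\lambda\xi(S)}\le\exp\left\{\frac{2\lambda^2R(S)}{1-2\lambda}\right\},\qquad Ee^{\lambda\xi(S)}\le\exp\{2\lambda^2R(S)\}.
$$

PROOF. Diagonalize $W=I-S^{-1}$. Let $w_i\in[0,1)$ be its eigenvalues, and let $b_i$ be the coordinates of $S^{-1}f$ in the eigenbasis. Gaussian integration gives

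$$
\log Ee^{-\lambda\xi(S)}=\sum_i\left\{-\frac12\log(1-2\lambda w_i)-\lambda w_i+\frac{2\lambda^2b_i^2}{1-2\lambda w_i}\right\}\le\frac{\lambda^2\sum_i(w_i^2+2b_i^2)}{1-2\lambda}.
$$

When $\lambda$ is replaced by $-\lambda$, the sum is at most $\lambda^2\sum_i(w_i^2+2b_i^2)$. Both claims now follow from (4). $\square$

**A.2. Auxiliary results on random rounding.** All random matrices in this section take finitely many positive definite values and do not depend on the data. For positive definite $S$ and $A\succeq0$,

$$
y^T(S+A)^{-1}y=\min_z\{(y-Az)^TS^{-1}(y-Az)+z^TAz\}. \tag{14}
$$

Indeed, the expression in braces is convex in $z$ and stationary at $z=(S+A)^{-1}y$.

LEMMA A.2. *Let* $S$ *be positive definite, let* $A\succeq0$, *and suppose that* $E'T^{-1}\preceq S^{-1}$. *Then* $E'(T+A)^{-1}\preceq(S+A)^{-1}$ *and*

$$
E'\log\det(T+A)-\log\det(S+A)\le E'\log\det T-\log\det S.
$$

PROOF. By (14), $y^T(T+A)^{-1}y$ is a concave nondecreasing function of $T^{-1}$. So is

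$$
\log\det(T+A)-\log\det T=\log\det(I+A^{1/2}T^{-1}A^{1/2}).
$$

Apply Jensen's inequality to each. $\square$

LEMMA A.3. *Let* $S\succeq I$, *let* $K\succeq0$ *be nonzero, and let* $0<h\le1/8$. *There is a countable set* $\mathcal G(S,K)$ *of matrices* $G\succeq S$ *such that, for all* $\gamma>0$,

$$
\sum_{G\in\mathcal G(S,K)}e^{-\gamma D(G)}\le\Big(1+\frac6{\gamma h^2}\Big)e^{-\gamma D(S)}. \tag{15}
$$

*For every* $t\ge0$, *there is a random* $T\in\mathc\mathcal G(S,K)$ *with*

(a) $E'T^{-1}\preceq(S+tK)^{-1}$,

(b) $E'\log\det T\le\log\det(S+tK)+2h^2$,

(c) $E'T\preceq S+tK/(1-h)$.

PROOF. Starting from $a_0=0$, define recursively

$$
S_l=S+a_lK,\qquad U_l=(a_{l+1}-a_l)S_l^{-1/2}KS_l^{-1/2},
$$

where $a_{l+1}>a_l$ is determined by $\|U_l\|_F=h$. Since $a_{l+1}-a_l\ge h/\|K\|_F$, the bins $[a_l,a_{l+1})$ cover $[0,\infty)$. Put

$$
S_l^+=S_l^{1/2}(I-U_l)^{-1}S_l^{1/2}\succeq S_{l+1},
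$$

and let $\mathcal G(S,K)$ consist of all $S_l$ and $S_l^+$.

For $t\in[a_l,a_{l+1})$, let $\pi=(t-a_l)/(a_{l+1}-a_l)$. Take $T=S_l^+$ with probability $\pi$, and $T=S_l$ otherwise. Note that $S+tK=S_l^{1/2}(I+\pi U_l)S_l^{1/2}$. Part (a) then amounts to $I-\pi U_l\preceq(I+\pi U_l)^{-1}$.

For (b), let $u_i\in[0,h]$ be the eigenvalues of $U_l$. The expression

$$
E'\log\det T-\log\det(S+tK)=\sum_i\{-\pi\log(1-u_i)-\log(1+\pi u_i)\}
$$

is convex in $\pi$. It vanishes at $\pi=0$ and equals $-\sum_i\log(1-u_i^2)\le2h^2$ at $\pi=1$. For (c),

$$
E'T=S_l+\pi S_l^{1/2}U_l(I-U_l)^{-1}S_l^{1/2}\preceq S_l+\frac{(t-a_l)K}{1-h}\preceq S+\frac{tK}{1-h}.
$$

It remains to show (15). If $I\preceq G\preceq G'$, then $\operatorname{tr}(G^{-1}-G'^{-1})\le\operatorname{tr}\{G(G^{-1}-G'^{-1})\}$, and hence

$$
D(G')-D(G)\ge D(G^{-1/2}G'G^{-1/2})\ge0.
$$

Thus $D(S_l^+)\ge D(S_{l+1})$ and, by (4),

$$
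D(S_{l+1})-D(S_l)\ge D(I+U_l)\ge\frac{h^2}{2(1+h)^2}\ge\frac{h^2}3.
$$

The sum in (15) is therefore at most $e^{-\gamma D(S)}\{1+2/(e^{\gamma h^2/3}-1)\}$, which gives the stated bound. $\square$

LEMMA A.4. *Assume* (C2), *and let* $0<h\le1/8$. *There is a countable set* $\mathcal G$ *of matrices* $G\succeq I$ *such that, for all* $\gamma>0$,

$$
\sum_{G\in\mathcal G}e^{-\gamma D(G)}\le\Big(1+\frac6{\gamma h^2}\Big)^k.
$$

*For every* $\theta\in[0,\infty)^k$, *there is a random* $T\in\mathcal G$ *that satisfies, for all* $Y$ *and* $f$,

$$
E'L(T)\le L(\theta)+2kh^2,\qquad E'R(T)\ge(1-h)R(\theta).
$$

PROOF. Let $\mathcal G_0=\{I\}$, $\mathcal G_j=\bigcup_{S\in\mathcal G_{j-1}}\mathcal G(S,K_j)$ and $\mathcal G=\mathcal G_k$. The bound on the sum follows from $k$ applications of (15).

Put $T_0=I$. Given $T_{j-1}$, draw $T_j$ as in Lemma A.3 with $(S,K,t)=(T_{j-1},K_j,\theta_j)$, and let $T=T_k$. The matrices

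$$
V_j=T_j+\sum_{l>j}\theta_lK_l
$$

run from $V_0=\Sigma_\theta$ to $V_k=T$. By Lemma A.3(a), (b) and Lemma A.2,

$$
E'(V_j^{-1}\mid T_{j-1})\preceq V_{j-1}^{-1},\qquad E'(\log\det V_j\mid T_{j-1})\le\log\det V_{j-1}+2h^2.
$$

Iteration gives

$$
E'T^{-1}\preceq\Sigma_\theta^{-1},\qquad E'\log\det T\le\log\det\Sigma_\theta+2kh^2, \tag{16}
$$

which proves the bound for $L$.

Iterating Lemma A.3(c) gives $E'T\preceq\Sigma_\theta/(1-h)$. The function $f^TT^{-1}f=\max_z(2z^Tf-z^TTz)$ is convex and nonincreasing in $T$, so

$$
E'f^TT^{-1}f\ge(1-h)f^T\Sigma_\theta^{-1}f.
$$

Finally, $D(T)$ is a convex function of $T^{-1}$ with gradient $I-T$. By (16) and $\Sigma_\theta\succeq I$,

$$
E'D(T)\ge D(\Sigma_\theta)+\operatorname{tr}\{(\Sigma_\theta-I)(\Sigma_\theta^{-1}-E'T^{-1})\}\ge D(\Sigma_\theta).
$$

Adding the last two displays proves the bound for $R$. $\square$

**A.3. Auxiliary results on scales and eigenvalues.**

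LEMMA A.5. *Assume* (C2) *and* (C3), *and let* $\psi(x)=x-1+e^{-x}$. *For* $s\ge1/4$ *and all* $\theta$,

$$
R(\Sigma_\theta)/s\le8R(s\Sigma_\theta),\qquad n(s^{-1}-1)^2/8\le n\psi(\log s)\le2R(s\Sigma_\theta).
$$

PROOF. Let $x_i\ge0$ be the logarithms of the eigenvalues of $\Sigma_\theta$, and put $z=\log s$. Then $D(s\Sigma_\theta)=\sum_i\psi(x_i+z)$. At least half of the $x_i$ vanish, so $n\psi(z)\le2D(s\Sigma_\theta)$. With $u=1/s\le4$, we also have $\psi(z)=u-1-\log u\ge(u-1)^2/8$. This proves the second assertion.

The function $\psi(x)/x^2=\int_0^1(1-v)e^{-vx}\,dv$ is decreasing. Hence $\psi(|x|)\le\psi(x)$ and $\psi(2|x|)\le4\psi(|x|)$. Since $\psi$ is convex and increasing on $[0,\infty)$,

$$
\psi(x_i)\le\psi(|x_i+z|+|z|)\le2\psi(x_i+z)+2\psi(z).
$$

Summing over the positive $x_i$, which are no more numerous than the zero ones, gives $D(\Sigma_\theta)\le2D(s\Sigma_\theta)$. The first assertion follows because $1/s\le4$. $\square$

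The last lemma is a standard bound of Birman–Solomjak type [5]. We give the proof to show that its constant does not depend on the design.

LEMMA A.6. *The kernels of Section* 5.1 *satisfy* $\log\det(I+tK_j)\le C_m(nt)^{1/(2m)}$ *for all* $t\ge0$.

PROOF. For $N\ge1$, cut $[0,1]$ at the points $l/N$ and at the empirical quantiles of order $l/N$ of the $j$th covariate. There are at most $2N$ cut points. Each resulting open interval has length at most $1/N$ and contains at most $n/N$ design points.

Let $g$ be the $m$-fold integral of $\varphi$. Require $g,\dots,g^{(m-1)}$ to vanish at all cut points, which imposes at most $2mN$ linear conditions on $\varphi$. By Taylor's formula and the Cauchy–Schwarz inequality, $g^2\le N^{1-2m}\int_B\varphi^2$ on each interval $B$. Hence $|H_j\varphi|^2\le nN^{-2m}\|\varphi\|^2$.

Without these conditions, $|H_j\varphi|^2\le n\|\varphi\|^2$. By the minimax principle, the $i$th largest eigenvalue of $K_j$ is therefore at most $C_mni^{-2m}$. Thus

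$$
\log\det(I+tK_j)\le\int_0^\infty\log(1+C_mntu^{-2m})\,du,
$$

and a change of variables completes the proof. $\square$
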